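\documentclass[aip,jmp,preprint]{revtex4-1}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}

\title{Optimal gauge invariant simplification of the Yang-Mills field strength for every compact non-Abelian gauge group}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A gauge invariant construction is given of a single orthonormal frame that simplifies the whole Yang-Mills field strength. For every compact non-Abelian gauge group and every spacetime dimension $D\geq3$, this frame and a suitable gauge annihilate as many components as there are parameters in the Lorentz group and the adjoint gauge group together. This number is optimal, and it is reached for all fields, including null and degenerate ones. For $SU(2)$ in four dimensions, two orthogonal isospace projections take the two-component Maxwell form in the same tetrad, and the third keeps at most five components. As an application, the surviving components in four dimensions give a complete and independent set of local observables for generic field strengths.
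\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

In Ref.~\onlinecite{G}, Garat proposed a gauge invariant algorithm that block diagonalizes one isospace projection of an $SU(2)$ field strength. Its model is the Abelian theory \cite{MW,A}, which we recall first. Let $\theta^i$ be an orthonormal coframe and write $\theta^{ij}=\theta^i\wedge\theta^j$. A non-null electromagnetic field has a tetrad in which
\begin{equation}
f=a\,\theta^{01}+b\,\theta^{23}. \label{maxwell}
\end{equation}
The planes $(01)$ and $(23)$ are its blades. A null field has instead a tetrad in which
\begin{equation}
f=c\,(\theta^0+\theta^1)\wedge\theta^2. \label{null}
\end{equation}
In both cases at most two of the six components survive.

The algorithm of Ref.~\onlinecite{G} imposes four equations on four isospace angles, and assumes that they can be solved. For a non-null projection they can: take both auxiliary isovectors equal to the direction of projection. For a nonzero null projection they cannot, because a null field of the form (\ref{maxwell}) is zero. In addition, each projection receives its own tetrad, and the six scalars obtained depend on an arbitrary isospace triad. It remains to find how far the whole field strength can be simplified in one frame and one gauge.

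We answer this question exactly. Let $G$ be a compact connected non-Abelian Lie group with Lie algebra $\fg$, and let $D\geq3$ be the spacetime dimension. Put
\begin{equation}
N=\dim\fg,\qquad s=\dim[\fg,\fg],\qquad d=D(D-1)/2,\qquad \nu=Nd-d-s. \label{nu}
\end{equation}
A field strength has $Nd$ real components. We refer them to an orthonormal frame and to a fixed real Cartan-Weyl basis of $\fg$, such as the Pauli or the Gell-Mann basis.

\begin{theorem}\label{main}
Every field strength at a point admits an orthonormal frame and a gauge in which at most $\nu$ components are nonzero. For an open dense set of field strengths, no frame and gauge give fewer than $\nu$. This lower bound holds for any fixed basis of $\fg$.
\end{theorem}

In four dimensions the numbers are as follows.
\begin{center}
\begin{tabular}{l|c|c|c|c|c}
$G$ & $SU(2)$ & $SU(2)\times U(1)$ & $SU(3)$ & Standard Model & $SU(n)$\\ \hline
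$Nd$ & 18 & 24 & 48 & 72 & $6n^2-6$\\
$\nu$ & 9 & 15 & 34 & 55 & $5n^2-11$
\end{tabular}
\end{center}

The lower bound is a parameter count. The upper bound is the substance of the theorem, and counting does not imply it. For instance, for the Abelian group $U(1)^2$ and $D=3$ the count suggests three components, whereas two nonzero null fields need four.

The closest earlier work is the algebraic classification of $SU(2)$ fields in four dimensions. Roskies \cite{R} found nine independent invariants. Types and standard forms were studied by Carmeli \cite{C}, Wang and Yang \cite{WY}, Anandan and Tod \cite{AT}, and Castillejo, Kugler and Roskies \cite{CKR}. Thus the number of $SU(2)$ invariants is classical. Kuchynka \cite{K} classifies fields by null alignment for general groups and dimensions. To our knowledge, the optimal number of nonzero components for general $G$ and $D$ has not been determined before.

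Producing zeros by maximizing a function over a compact orbit is a known device. It underlies Hunt's proof of the conjugacy of maximal tori \cite{Hu} and the generalized Schmidt decomposition of Carteret, Higuchi and Sudbery \cite{CHS}. Zero patterns for compact groups were also studied by An and Djokovi\'c \cite{AD}. The Lorentz group is not compact, so that device does not apply directly. We maximize an eigenvalue over the gauge orbit alone. When the maximum falls on a projection that has no block diagonal form, we show that the maximum condition supplies the missing zeros.

Section~\ref{tetrads} describes the frames adapted to one projection. Section~\ref{invariants} introduces the gauge invariants that select this projection. Section~\ref{simplification} proves Theorem~\ref{main} and gives the explicit four-dimensional form. Section~\ref{observables} constructs the observables. The Appendix deals with smoothness and with the field equations. The metric $\eta$ has signature $(-+\dots+)$, and $e_0,\dots,e_{D-1}$ is the frame dual to $\theta^i$. Reversing frame vectors does not affect which components vanish, so the final frame can always be taken oriented and future pointing.

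\section{Frames for isospace projections}
\label{tetrads}

We work at one point, where the field strength is an element $F$ of the space $V$ of $\fg$-valued two-forms. Its frame components $F_{ij}$ lie in $\fg$. Given an invariant inner product on $\fg$, the projection along $n\in\fg$ is the real two-form
\[
F(n)=\langle n,F\rangle .
\]
The group $\Gamma=SO^+(1,D-1)\times\Ad(G)$ acts on $V$ and has dimension $d+s$.

We use the standard structure theory of compact groups \cite{Kn}. Let $T$ be a maximal torus with Lie algebra $\ft$. Then $\fg$ is the orthogonal sum of $\ft$ and of one plane $\fm_\alpha$ for each positive root $\alpha$. For $h\in\ft$, the element $\exp h$ rotates $\fm_\alpha$ through the angle $\alpha(h)$. A real Cartan-Weyl basis consists of an orthonormal basis of $\ft$ and an orthonormal basis $P_\alpha,Q_\alpha$ of each $\fm_\alpha$.

Let $r$ be the number of simple roots. The root planes have total dimension $s-r$. Since the simple roots are linearly independent, $T$ can rotate any simple root plane through any angle while fixing the other simple root planes.

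As $G$ is non-Abelian, we can fix a basis vector $H\in\ft$ and a simple root $\beta$ with $\beta(H)\neq0$. The stabilizer $G_H$ of $H$ is compact and connected, with maximal torus $T$. Hence an element of $\fg$ that commutes with $H$ can be conjugated into $\ft$ by $G_H$. Such an element is also orthogonal to $\fm_\beta$. Three projections will be used throughout:
\begin{equation}
X=F(H),\qquad Y=F(P_\beta),\qquad Z=F(Q_\beta). \label{XYZ}
\end{equation}
We call an element of $T$ that fixes all simple root planes except $\fm_\beta$ a $\beta$-rotation. It fixes $X$ and rotates the pair $(Y,Z)$, so it can annihilate any one chosen component of $Z$.

Put $\kappa=\theta^0+\theta^1$. By the classification of elements of the Lorentz algebra \cite{BC}, every real two-form has an orthonormal frame in which it is of one of the following types:
\begin{align}
\text{I:}\quad & a\,\theta^{01}+b_1\theta^{23}+b_2\theta^{45}+\cdots, \label{I}\\
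\text{II:}\quad & b_1\theta^{12}+b_2\theta^{34}+\cdots\qquad(D\text{ odd}), \label{II}\\
\text{III:}\quad & c\,\kappa\wedge\theta^2+b_1\theta^{34}+b_2\theta^{56}+\cdots\qquad(c\neq0). \label{III}
\end{align}
The sums continue as far as the dimension allows, and $a$ and the $b_k$ may vanish. The index pairs that accompany $a$ and the $b_k$ will be called blocks. A boost or rotation within a block preserves the displayed form. It also preserves $F_{pq}$ for every block $(pq)$.

Raising an index turns a two-form $X$ into an operator $\hat X$. Its nonzero eigenvalues are among $\pm a$ and $\pm ib_k$. Let $\lambda(X)$ be the largest real part of an eigenvalue, and $\mu(X)$ the largest imaginary part. Both are continuous, nonnegative Lorentz invariants.

\section{Extremal gauge invariants}
\label{invariants}

The adjoint orbit $\cO=\Ad(G)H$ is compact. We can therefore define
\begin{equation}
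\Lambda(F)=\max_{n\in\cO}\lambda(F(n)),\qquad M(F)=\max_{n\in\cO}\mu(F(n)). \label{LM}
\end{equation}
Both are Lorentz and gauge invariant. The next lemma describes the first variation at a maximum.

\begin{lemma}\label{var}
Let $X(t)$ be a smooth curve of two-forms defined near $t=0$, with derivative $\dot X$ at $0$. Use a frame in which $X=X(0)$ is of type I, II or III.
\begin{enumerate}
\item[(i)] If $\lambda(X)>0$ and $\lambda(X(t))\leq\lambda(X)$ for all $t$, then $\dot X_{01}=0$.
\item[(ii)] If $\mu(X)>0$ and $\mu(X(t))\leq\mu(X)$ for all $t$, then $\dot X_{pq}=0$ for each spacelike block with $|X_{pq}|=\mu(X)$.
\item[(iii)] If $X$ is of type III and $\lambda(X(t))=0$ for all $t$, then $\dot X_{02}=\dot X_{12}$.
\end{enumerate}
\end{lemma}

\noindent\emph{Proof.} (i) Here $X$ is of type I with $a\neq0$. The eigenvalues $\pm a$ are simple, with eigenvectors $e_0\mp e_1$. The derivative of the eigenvalue $a$ is
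\begin{equation}
\frac{\dot X(e_0+e_1,\,e_0-e_1)}{\eta(e_0+e_1,\,e_0-e_1)}=\dot X_{01}. \label{da}
\end{equation}
It vanishes because $|a|$ is maximal.

(ii) The eigenvalue $i\mu$ may be multiple, but it is semisimple. Its eigenspace $U$ has a basis consisting of one vector $e_p\pm ie_q$ for each spacelike block with $|X_{pq}|=\mu$. The Hermitian form $\eta(\bar v,w)$ is positive on $U$, and the other generalized eigenspaces are orthogonal to $U$. The compression $C$ of the perturbation to $U$ is therefore given by $\eta(\bar v,Cw)=\dot X(\bar v,w)$. It is anti-Hermitian, with eigenvalues $i\rho_j$, where the $\rho_j$ are real.

By first order perturbation theory for a semisimple eigenvalue (Ref.~\onlinecite{Ka}, Theorem II.5.4), $\hat X(t)$ has the eigenvalues $i\mu+it\rho_j+o(t)$. Maximality for both signs of $t$ gives $\rho_j=0$ for all $j$, so $C=0$. Taking $v=w=e_p\pm ie_q$ gives $\dot X_{pq}=0$.

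(iii) Take a circle about $0$ that separates $0$ from the other eigenvalues of $\hat X$. The sum of the squares of the enclosed eigenvalues of $\hat X(t)$ is the smooth function
\[
\psi(t)=\frac{1}{2\pi i}\oint\zeta^2\,\mathrm{tr}\,(\zeta-\hat X(t))^{-1}\,d\zeta .
\]
The spectrum is symmetric under $\zeta\to-\zeta$, so $\lambda=0$ means that it is purely imaginary. Thus $\psi(t)\leq0=\psi(0)$, and $\psi'(0)=0$. Let $\Pi$ be the spectral projection of $\hat X$ at $0$. Then $\hat X\Pi$ is the operator of $c\,\kappa\wedge\theta^2$, and
\[
0=\psi'(0)=2\,\mathrm{tr}\big(\hat X\Pi\,\hat X'(0)\big)=4c\,(\dot X_{02}-\dot X_{12}).\qquad\square
\]

We apply the lemma to the curves $X(t)=F(\Ad_{\exp t\xi}H)$, $\xi\in\fg$. For these,
\begin{equation}
\dot X_{ij}=\langle[\xi,H],F_{ij}\rangle=\langle\xi,[H,F_{ij}]\rangle. \label{comm}
\end{equation}
If $\dot X_{ij}$ vanishes for every $\xi$, then $F_{ij}$ commutes with $H$. In each of the three cases below we maximize a function on $\cO$, and make a gauge transformation that moves the maximizing point to $H$. Each case singles out an index pair $J$.

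\emph{Case A: $\Lambda>0$.} Maximize $\lambda(F(n))$ and put $X$ in the form (\ref{I}). Set $J=(01)$. By (i), $[H,F_J]=0$.

\emph{Case B: $\Lambda=0$ and $M>0$.} Maximize $\mu(F(n))$ and put $X$ in one of the forms (\ref{I})--(\ref{III}). Let $J$ be a spacelike block with $|X_J|=M$. By (ii), $[H,F_J]=0$. If $X$ is of type III, then (iii) also gives
\begin{equation}
[H,F_{02}-F_{12}]=0. \label{extraB}
\end{equation}

\emph{Case C: $\Lambda=M=0$.} Fix a unit timelike vector $e_0$. The quantity $\sum_{i<j}F(n)_{ij}^2$ is the same in all frames containing $e_0$, and we maximize it. We claim that in one such frame
\begin{equation}
X=c\,\kappa\wedge\theta^2,\qquad [H,F_{02}]=[H,F_{12}]=0. \label{extraC}
\end{equation}
If the maximum is zero, then $X(t)\equiv0$ and (\ref{extraC}) holds with $c=0$.

Otherwise $\hat X$ is nonzero and nilpotent. By (\ref{III}), $X=\kappa'\wedge\sigma$, where $\kappa'$ is null and $\sigma$ is a unit spacelike covector orthogonal to it. Adding a multiple of $\kappa'$ to $\sigma$ makes $\sigma(e_0)=0$. We can then complete $e_0$ to a frame with $\kappa'=c\kappa$ and $\sigma=\theta^2$. Maximality gives $\dot X_{02}+\dot X_{12}=0$, and (iii) gives $\dot X_{02}-\dot X_{12}=0$. This proves (\ref{extraC}). We set $J=(02)$.

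In all three cases $F_J$ commutes with $H$. A further gauge transformation in $G_H$ achieves
\begin{equation}
F_J\in\ft. \label{cartan}
\end{equation}
It preserves $X$, the maximum property, and relations (\ref{extraB}) and (\ref{extraC}). Because the maximization runs over the whole orbit $\cO$, gauge equivalent fields lead to the same set of possible frames.

\section{Maximum simplification of the field strength tensor}
\label{simplification}

We now count zeros. Let $m$ be the number of components allowed in the normal form of $X$. In Cases A and B, $m$ is the number of blocks for types I and II, and the number of blocks plus two for type III. In Case C, $m=2$. Three groups of zeros are available at once.
\begin{enumerate}
\item The form $X$ has $d-m$ prescribed zeros.
\item By (\ref{cartan}), the $s-r$ components of $F_J$ in the root planes vanish.
\item For each simple root $\alpha\neq\beta$, a rotation of $\fm_\alpha$ annihilates one component of $F(Q_\alpha)$ with index pair different from $J$. This gives $r-1$ zeros.
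\end{enumerate}
We postpone the rotations in item 3 to the very end. They affect neither (\ref{cartan}) nor $X,Y,Z$. The three groups are disjoint and contain $d+s-m-1$ zeros. The upper bound in Theorem~\ref{main} therefore follows from the next lemma.

\begin{lemma}\label{rest}
While preserving (\ref{cartan}) and the normal form of $X$, one can annihilate $m+1$ components of the pair $Y,Z$ whose index pairs differ from $J$.
\end{lemma}

\noindent\emph{Proof.} We use only $\beta$-rotations, and changes of frame that preserve $F_J$ and the components of $X$. There are five situations. The first four cover Cases A and B.

\emph{(1) Type I, $D\geq4$.} There is a block $J'\neq J$. A $\beta$-rotation gives $Z_{J'}=0$, and motions within blocks preserve this zero. Put
\[
u=Z(e_0+e_1,\,e_2+ie_3),\qquad v=Z(e_0-e_1,\,e_2+ie_3).
\]
A boost in $(01)$ and a rotation in $(23)$ act by
\begin{equation}
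u\to e^{\tau+i\vartheta}u,\qquad v\to e^{-\tau+i\vartheta}v. \label{uv}
\end{equation}
If $uv\neq0$, choose $\tau$ and $\vartheta$ so that $|u|=|v|$ and $uv>0$. Then $v=\bar u$, which means
\begin{equation}
Z_{03}=Z_{12}=0. \label{Zreg}
\end{equation}
If $uv=0$, choose $\vartheta$ so that $u$ and $v$ are both real. Then
\begin{equation}
Z_{03}=Z_{13}=0,\qquad Z_{12}=\pm Z_{02}. \label{Znull}
\end{equation}
In each of the other $m-2$ blocks $(pq)$, a rotation gives $Z_{0p}=0$ without disturbing the earlier zeros. The total is $1+2+(m-2)=m+1$.

\emph{(2) Type II, $D\geq5$.} Again there is a block $J'\neq J$, and a $\beta$-rotation gives $Z_{J'}=0$. A rotation in each of the $m$ blocks $(pq)$ gives $Z_{0p}=0$.

\emph{(3) Type I or II, $D=3$.} Now $J$ is the only block and $m=1$. Let $e_k$ be the frame vector outside it. Restrict $y=Y(\cdot,e_k)$ and $z=Z(\cdot,e_k)$ to the plane of $J$. Their Gram matrix is real and symmetric, so a $\beta$-rotation makes them orthogonal.

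If one of them has nonzero square, a boost or rotation aligns it with one axis of the plane. The other then lies along the second axis, which gives two zeros. If both have zero square, they span a totally null subspace and are linearly dependent. A further $\beta$-rotation gives $z=0$, which is again two zeros.

\emph{(4) Type III.} This occurs only in Case B, so $D\geq5$ and $J$ is a spacelike block. By (\ref{extraB}), $Y_{02}=Y_{12}$ and $Z_{02}=Z_{12}$. On the span of $e_0,e_1,e_2$ we can therefore write
\[
Y=\kappa\wedge(y_1\theta^1+y_2\theta^2),\qquad Z=\kappa\wedge(z_1\theta^1+z_2\theta^2).
\]
A $\beta$-rotation gives $z_1=0$. The null rotation
\[
\tilde\kappa=\kappa,\qquad \tilde\theta^1=\theta^1-\tau\theta^2-\tfrac12\tau^2\kappa,\qquad \tilde\theta^2=\theta^2+\tau\kappa
\]
fixes $e_j$ for $j\geq3$ and preserves $\kappa\wedge\theta^2$. Hence it preserves $F_J$ and the form of $X$. It fixes $y_1$ and $z_1$, and replaces $y_2$ by $y_2+\tau y_1$.

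If $y_1\neq0$, we use it to make $y_2=0$. If $y_1=0$, another $\beta$-rotation makes $y_2=0$ and keeps $z_1=0$. Either way,
\[
Z_{01}=Y_{02}=Y_{12}=0.
\]
A rotation in each of the $m-2$ blocks $(pq)$ then gives $Z_{0p}=0$. The total is $3+(m-2)=m+1$.

\emph{(5) Case C.} By (\ref{extraC}), $Y_{12}=Z_{12}=0$. A $\beta$-rotation preserves these zeros and adds $Z_{01}=0$. The total is $3=m+1$. \hfill$\square$

\medskip
For the lower bound, fix any basis of $\fg$. The fields with fewer than $\nu$ nonzero components form a finite union $\Sigma$ of linear spaces of dimension $\nu-1$. The set $\Gamma\Sigma$ is the image of $\Gamma\times\Sigma$ under a semialgebraic map. Such maps do not raise dimension, and neither does taking the closure \cite{BCR}. Hence
\begin{equation}
\dim\overline{\Gamma\Sigma}\leq(d+s)+(\nu-1)=Nd-1. \label{count}
\end{equation}
The complement of $\overline{\Gamma\Sigma}$ is open and dense in $V$. This completes the proof of Theorem~\ref{main}.

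In four dimensions the same construction simplifies two projections simultaneously.

\begin{theorem}\label{two}
Let $D=4$. In the tetrad and gauge constructed above, the orthogonal projections $F(H)$ and $F(Q_\beta)$ have at most two nonzero components each. Each is block diagonal, on a pair of complementary coordinate planes, unless it is null. For $G=SU(2)$ the third projection has at most five nonzero components, and for generic fields no tetrad block diagonalizes three orthogonal projections.
\end{theorem}

\noindent\emph{Proof.} In Cases A and B, $X$ is of type I, and $J,J'$ are the blocks $(01),(23)$ in some order. Thus $Z_{01}=Z_{23}=0$. Under (\ref{Zreg}), $Z$ is block diagonal on $(02)$ and $(13)$. Under (\ref{Znull}), it is a multiple of the null form $(\theta^0\pm\theta^1)\wedge\theta^2$.

For Case C, associate to $f=F(n)$ the vector
\begin{equation}
\phi(n)=(f_{01}+if_{23},\ f_{02}+if_{31},\ f_{03}+if_{12})\in\mathbb{C}^3. \label{phi}
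\end{equation}
Its complex bilinear square $\phi\cdot\phi$ is invariant under $SO^+(1,3)$. It equals $(a+ib)^2$ for (\ref{maxwell}) and zero for (\ref{null}). In Case C it therefore vanishes on $\cO$.

Let $R\in\ft$ be the unit vector along $[P_\beta,Q_\beta]$. Write $H=H_0+hR$ with $\beta(H_0)=0$ and $h\neq0$. The vectors $P_\beta,Q_\beta,R$ span an $\mathfrak{su}(2)$ subalgebra that commutes with $H_0$. Hence $\cO$ contains $H_0+hn$ for every unit vector $n$ in this subalgebra. Comparing $n$ with $-n$ gives
\[
\phi(H_0)\cdot\phi(n)=0,\qquad h^2\,\phi(n)\cdot\phi(n)=-\phi(H_0)\cdot\phi(H_0).
\]
The Gram matrix of $\phi(H_0),h\phi(P_\beta),h\phi(Q_\beta),h\phi(R)$ is thus a multiple of $\mathrm{diag}(1,-1,-1,-1)$. Four vectors in $\mathbb{C}^3$ have a singular Gram matrix, so this one is zero. The vectors then span an isotropic subspace of $\mathbb{C}^3$, which has dimension at most one.

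If $X\neq0$, it follows that $\phi(Q_\beta)$ is a complex multiple of $\phi(H)=c(0,1,i)$. Together with $Z_{02}=0$, this makes $Z$ a multiple of $\kappa\wedge\theta^3$. If $X=0$, then $F$ vanishes on $\cO$, and so $Z=0$.

For $SU(2)$ the third projection is $Y$, and $Y_J=0$. Finally, every orthonormal isospace triad is gauge equivalent to the basis up to sign. Three block diagonal orthogonal projections would thus leave at most six components, whereas generic fields need nine. \hfill$\square$

\medskip
For $SU(2)$, label the basis so that $(f^1,f^2,f^3)=(X,Z,Y)$. In Case A with (\ref{Zreg}), the whole field strength reads
\begin{align}
f^1&=a\,\theta^{01}+b\,\theta^{23},\nonumber\\
f^2&=a'\,\theta^{02}+b'\,\theta^{13},\label{su2}\\
f^3&=c_1\theta^{02}+c_2\theta^{13}+c_3\theta^{03}+c_4\theta^{12}+c_5\theta^{23}.\nonumber
\end{align}
The next section shows that this is the generic situation.

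\section{Application: A complete set of observables}
\label{observables}

Let $D=4$, with $G$ as in Theorem~\ref{main}. By a local observable we mean a $\Gamma$-invariant function of the field strength at a point. Let $W\subset V$ be the coordinate subspace of fields that satisfy
\begin{gather}
F(H)=a\,\theta^{01}+b\,\theta^{23},\qquad F_{01}\in\ft,\qquad F(Q_\alpha)_{23}=0\quad(\alpha\text{ simple}), \label{W1}\\
F(Q_\beta)=a'\,\theta^{02}+b'\,\theta^{13}. \label{W2}
\end{gather}
Its codimension is $4+(s-r)+r+2$, so $\dim W=\nu$. We call $F\in W$ normalized if
\begin{equation}
a=\Lambda(F)>0,\qquad a'>0,\qquad F(P_\alpha)_{23}>0\quad(\alpha\text{ simple}), \label{signs}
\end{equation}
and if $\alpha(F_{01})>0$ for every positive root $\alpha$ with $\alpha(H)=0$. The last condition places $F_{01}$ in the open positive Weyl chamber of $G_H$.

\begin{theorem}\label{obs}
There is an open dense invariant set $V^\circ\subset V$ in which every orbit contains one or two normalized fields. Let $o(F)$ be the lexicographically largest normalized field in the orbit of $F$. The $\nu$ coordinates of $o(F)$ are analytic observables on $V^\circ$, with linearly independent differentials. Two fields in $V^\circ$ are related by an element of $\Gamma$ if and only if these observables agree.
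\end{theorem}

\noindent\emph{Proof.} We first remove an exceptional set. Let $W'\subset W$ be the union of the hyperplanes $a'=0$, $F(P_\alpha)_{23}=0$ for simple $\alpha$, and $\alpha(F_{01})=0$ for roots $\alpha$. Let $W''$ consist of the fields that satisfy (\ref{W1}) and have $Z=(\theta^0\pm\theta^1)\wedge\theta^2$. Both sets have dimension less than $\nu$. As in (\ref{count}), $\Gamma W'$ and $\Gamma W''$ have dimension less than $\dim V$.

The set where $\Lambda=0$ also has smaller dimension, because $F(H)\wedge F(H)=0$ on it. So does the set where the semialgebraic function $\Lambda$ is not differentiable. We remove the closures of these four invariant sets.

\emph{Existence.} Each remaining field is in Case A. Choose an oriented, future pointing tetrad with $a>0$. In (\ref{cartan}), choose $F_{01}$ in the closed positive chamber of $G_H$. Use $T$ to obtain $F(Q_\alpha)_{23}=0\leq F(P_\alpha)_{23}$ for all simple $\alpha$. Then apply (\ref{uv}).

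If exactly one of $u,v$ vanished, we could scale the other to $2$ and reach $W''$, which has been excluded. Hence we reach (\ref{W2}), and a rotation through $\pi$ in $(23)$, if needed, gives $a'\geq0$. Since $\Gamma W'$ has been excluded, all the inequalities are strict.

\emph{Uniqueness.} Suppose that $F$ and $\gamma F$ are both normalized, with $\gamma=(L,\Ad_g)$. Near $F$, the function $F'\mapsto\lambda(F'(H))$ is smooth and at most $\Lambda(F')$, with equality at $F$. The two functions thus have the same differential at $F$. By (\ref{da}),
\[
d\Lambda_F(\delta F)=\delta F(H)_{01}.
\]
The same formula holds at $\gamma F$. Since $\Lambda$ is invariant, $\gamma$ fixes the tensor $(e_0\wedge e_1)\otimes H$. As $\Ad_g$ is an isometry,
\[
\Ad_gH=\epsilon H,\qquad L(e_0\wedge e_1)=\epsilon\,e_0\wedge e_1,\qquad\epsilon=\pm1.
\]

Suppose that $\epsilon=1$. Then $L$ is a boost in $(01)$ times a rotation in $(23)$, and $g\in G_H$. Both $F_{01}$ and $\Ad_gF_{01}$ lie in the open positive chamber of $G_H$, so $g\in T$. The conditions on $F_{23}$ force $g$ to fix every simple root plane pointwise, and so $\Ad_g=1$. In (\ref{uv}), preserving $|u|=|v|\neq0$ forces $\tau=0$. Preserving $uv>0$ and $a'>0$ forces $e^{i\vartheta}=1$. Hence $\gamma=1$.

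Since $\epsilon$ is multiplicative, at most two elements of $\Gamma$ normalize a given field. In particular there are at most two normalized fields and at most two tetrads.

\emph{Completeness and independence.} The map $o$ is constant on each orbit and takes its value in that orbit. Its fibers are therefore exactly the orbits. Being semialgebraic, it is analytic and of locally constant rank on an open dense invariant set $V^\circ$. Its fibers have dimension at most $6+s$, so its rank is at least $6N-6-s=\nu$. Its target $W$ has dimension $\nu$, so the rank is exactly $\nu$. \hfill$\square$

\medskip
Every local observable is thus a function of these $\nu$ components on $V^\circ$. No auxiliary isovector field enters their definition.

For $SU(2)$ the observables are the nine coefficients in (\ref{su2}), with $a,a',c_5>0$ and
\begin{equation}
a^2=\max_{|n|=1}\ \tfrac12\Big(|\phi(n)\cdot\phi(n)|+\mathrm{Re}\,\phi(n)\cdot\phi(n)\Big).
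\end{equation}
The second normalized field is obtained by reversing $e_1$, $e_3$ and the first and third isospace axes. This changes only the signs of $c_1$ and $c_2$, so the condition $c_1>0$ fixes the form generically.

\section{Conclusions}
\label{conclusions}

For every compact non-Abelian gauge group and every $D\geq3$, one frame and one gauge remove $D(D-1)/2+\dim[\fg,\fg]$ components of any field strength. Generic fields allow no more. The construction needs neither a solvability assumption nor a non-null assumption. In four dimensions it puts two orthogonal projections in Maxwell form at once, and the surviving components determine a generic field strength up to Lorentz and gauge transformations.

The number of zeros is the same for all fields, but their positions depend on the case. This cannot be avoided in general. For $SU(2)$ and $D=3$, a pattern of three components that accommodates linearly independent $f^1,f^2,f^3$ gives one component to each. It then cannot accommodate a nonzero field all of whose projections are null.

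The results are local, and we make no claim about globally smooth frames. The observables are those of the field strength alone, without its covariant derivatives. One question left open is whether larger groups allow more than two of the basis projections to be block diagonalized together. For generic $SU(3)$ fields in four dimensions, Theorem~\ref{main} limits the number to three.

\section{Appendix I}
\label{appendix}

This appendix passes from a single point to fields on spacetime.

First, for any smooth field the frame and gauge of Theorem~\ref{main} can be chosen smoothly near every point of an open dense subset of spacetime. In a local frame and trivialization, the field strength is a smooth map $f$ into $V$. By Theorem~\ref{main} and semialgebraic choice \cite{vdD}, there is a semialgebraic map $\gamma:V\to\Gamma$ such that $\gamma(F)F$ has at most $\nu$ nonzero components. The space $V$ has a finite partition into analytic submanifolds $S_k$, on each of which $\gamma$ is analytic \cite{BCR}.

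The sets $f^{-1}(S_k)$ are locally closed, so their boundaries are nowhere dense. The union of their interiors is therefore open and dense. On each interior $\gamma\circ f$ is smooth, and its factor in $\Ad(G)$ lifts locally to $G$.

Second, the Einstein-Yang-Mills equations do not lower the number $\nu$, because every $F\in V$ is the value at a point of a local solution. To see this, let $i,j,l$ run over $1,\dots,D-1$, and prescribe initial data near the origin of $\mathbb{R}^{D-1}$. The potential $A_i=-\frac12F_{ij}x^j$ has curvature $F_{ij}$ at the origin. For $i\geq2$, take the electric densities $\mathcal{E}^i$ constant and equal to the desired values. The Gauss constraint becomes
\[
\partial_1\mathcal{E}^1+[A_i,\mathcal{E}^i]=0 .
\]
This is a linear ordinary differential equation for $\mathcal{E}^1$, which we solve with the desired constant value on $x^1=0$.

Take the spatial metric $e^{2\chi}\delta_{ij}$ and the second fundamental form
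\[
\partial_iw_j+\partial_jw_i-\frac{2}{D-1}\,\delta_{ij}\,\partial_lw_l .
\]
Up to nonzero factors, the principal parts of the Einstein constraints are
\[
\Delta\chi,\qquad \Delta w_i+\Big(1-\frac{2}{D-1}\Big)\partial_i\partial_lw_l .
\]
The constraints can thus be solved for $\partial_1^2\chi$ and $\partial_1^2w_i$. The Cauchy-Kovalevskaya theorem gives an analytic solution with zero Cauchy data on $x^1=0$. Analytic data that satisfy the constraints have a local development, by the same theorem in Gaussian coordinates and temporal gauge, with the constraints propagated by the usual Bianchi identities \cite{CB}. Since $\chi(0)=0$, the field strength of this solution at the origin is $F$.

\end{document}
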